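\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Gthm}[prop]{Gompf's Theorem}
\newtheorem{Mainthm}[prop]{Main Theorem}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{examples}[prop]{Examples}
\def\ep{\varepsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Int{\operatorname{int}}
\def\ks{\operatorname{ks}}
\begin{document}

\title{Recognizing Stein surfaces by their homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If a compact, oriented, topological 4-manifold has the simple homotopy type
of a 2-complex, then its interior is properly homotopy equivalent to a Stein
surface. It is homeomorphic to one if the boundary has virtually polycyclic
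fundamental group. In particular, a closed 4-manifold is the one-point
compactification of a Stein surface if and only if it is simply connected.
\end{abstract}

\maketitle

\section{Introduction}

A Stein surface has the homotopy type of a 2-complex. It is natural to ask
whether this classical fact is the only restriction on its topology. Work of
Eliashberg and Gompf removes the analysis from the problem: the 4-manifolds
homeomorphic to Stein surfaces are those that can be built from handles of
index at most 2, and the same condition decides which open subsets of a
complex surface can be moved to Stein open subsets. But one still has to find
the handles, and in dimension 4 the usual methods for deducing a handle
structure from homotopy information are not available. A compact topological
4-manifold need not have any handle decomposition at all.

In this paper we construct the missing handles, allowing infinitely many even
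when the manifold is the interior of a compact one. The result
(Theorem~\ref{Main}) is a converse to the classical restriction. It holds up
to proper homotopy equivalence with no condition on fundamental groups, and up
to homeomorphism when Freedman's theory applies at infinity. Smoothability of
the compact manifold plays no role. Thus Freedman's $E_8$-manifold becomes
Stein when a point is deleted, and the interior of the contractible manifold
bounded by the Poincar\'e sphere is homeomorphic to a domain of holomorphy in
$\C^2$. The main new tool is an infinite construction that kills a perfect
subgroup of the fundamental group at infinity without using 3-handles.

\section{Which 4-manifolds underlie Stein surfaces?}

A {\em Stein surface} is a closed complex submanifold of some $\C^N$, of
complex dimension 2. Andreotti and Frankel \cite{AF} showed that the squared
distance to a generic point is a proper Morse function on it with all indices
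$\le2$. Eliashberg \cite{E} proved a converse in higher dimensions, and found
an additional framing condition in dimension 2. Gompf used Casson handles to
remove that condition, at the price of changing the smooth structure. (All
4-manifolds below are connected and oriented.)

\begin{Gthm}\label{Gompf}
{\rm \cite{G1}, \cite{G2}, \cite[Corollary 1.2]{G3}.}
An open 4-manifold $U$ is homeomorphic to a Stein surface if and only if it is
homeomorphic to the interior of a possibly infinite handlebody with all
indices $\le2$. If such a $U$ is an open subset of a complex surface, it is
topologically isotopic to a Stein open subset.
\end{Gthm}

\begin{question}\label{Q}
Let $M$ be a compact topological 4-manifold. Can one tell from homotopy theory
whether $\Int M$ is homeomorphic to a Stein surface?
\end{question}

\noindent
Theorem~\ref{Gompf} applies at once if $M$ itself is a handlebody without 3-
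or 4-handles. But this forces $M$ to be smoothable, and even for smooth,
simply connected $M$ with connected boundary there is no known way of
removing 3-handles in general.

We need a relative form of the homotopy condition. Suppose $\partial M$ is
connected, and write it as a union $A\cup Y$ of compact 3-manifolds meeting
along their boundaries, with $Y$ nonempty and connected, and $A$ connected or
empty. We say that $M$ is {\em 2-dimensional rel $A$} if the inclusion of $A$
extends to a simple homotopy equivalence $K\to M$, where $K$ is obtained from
$A$ by attaching finitely many cells of dimension $\le2$. The principal case
is $A=\emptyset$, $Y=\partial M$, where this says that $M$ has the simple
homotopy type of a finite 2-complex.

\begin{Mainthm}\label{Main}
Let $M$ be a compact topological 4-manifold, with $\partial M=A\cup Y$ as
above, that is 2-dimensional rel $A$.

{\rm (a)} If $A=\emptyset$, then $\Int M$ is properly homotopy equivalent to a
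Stein surface.

{\rm (b)} If $\pi_1(Y)$ is virtually polycyclic, then $\Int M$ is homeomorphic
to a Stein surface. Hence every open subset of a complex surface that is
homeomorphic to $\Int M$ is topologically isotopic to a Stein open subset.
\end{Mainthm}

\noindent
In (b), $Y$ can be any closed 3-manifold with spherical, $S^2\times\R$, flat,
Nil or Sol geometry. It can also be a ball or a solid torus in an arbitrary
boundary.

To compare the hypothesis with the necessary condition, write $\pi=\pi_1(M)$.
If $M$ has the homotopy type of any 2-complex, then
$H_i(M,\partial M;\Z\pi)\cong H^{4-i}(M;\Z\pi)$ vanishes for $i=0,1$. That is,
\begin{equation}\label{onto}
\partial M\text{ is nonempty and connected, and }
\pi_1(\partial M)\to\pi\text{ is onto.}
\end{equation}
(In the same way, $\pi_1(Y)\to\pi$ is onto when $M$ is 2-dimensional rel $A$.)
Conversely, (\ref{onto}) implies that $M$ has no cohomology above degree 2
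with any local coefficients. If $\pi$ is free, $M$ is then homotopy equivalent
to a finite wedge of circles and 2-spheres \cite{Wa}, and the Whitehead group
vanishes \cite{Sta}. So for free $\pi$, condition (\ref{onto}) is necessary
and sufficient for $\Int M$ to have the proper homotopy type of a Stein
surface. For trivial $\pi$ we can say more.

\begin{cor}\label{sc}
Let $M$ be compact and simply connected, with nonempty, connected boundary.
Then $\Int M$ is homeomorphic to a Stein surface in each of the following
cases:

{\rm (i)} $\pi_1(\partial M)$ is virtually polycyclic;

{\rm (ii)} $\pi_1(\partial M)$ is normally generated by fewer than $b_2(M)$
elements;

{\rm (iii)} $M$ is contractible and $\partial M$ is a Dehn surgery on a knot
in $S^3$.
\end{cor}

\begin{proof}
For (i), take $A=\emptyset$. For (iii), let $Y$ be the surgery solid torus.
Attaching a 2-cell to the knot exterior $A$ along a meridian gives a
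contractible complex $K$, as required. For (ii), let $Y$ be a ball. By
duality, $H_*(M,A)$ is concentrated in degree 2, where it is free of rank
$n=b_2(M)$, and it maps onto $H_1(A)$. Pad the given normal generators with
trivial loops to obtain $n$ loops in $A$. Since $H_1(A)$ has fewer than $n$
generators, any two generating $n$-tuples of it are related by $GL_n(\Z)$.
Thus our loops bound singular disks in $M$ that form a basis of $H_2(M,A)$.
These define a homology equivalence $K\to M$ of simply connected spaces.
\end{proof}

\noindent
Applying (i) and (\ref{onto}) to the complement of a ball in a closed
manifold, we obtain:

\begin{cor}\label{closed}
Let $X$ be a closed topological 4-manifold. Then $X-\{p\}$ is homeomorphic to
a Stein surface if and only if $X$ is simply connected.
\end{cor}

\begin{examples}\label{ex}
(a) By Freedman's classification \cite{F}, every unimodular form is the
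intersection form of a Stein surface whose end is homeomorphic to
$S^3\times\R$. This includes $E_8$, $E_8\oplus E_8$ and all other definite
forms. The K3 surface has a topological $E_8$ summand, so it contains a Stein
open subset homeomorphic to the punctured $E_8$-manifold. When $X$ is not
smoothable, no smoothing of $X-\{p\}$ has a finite handle decomposition, since
the boundary of the handlebody would be $S^3$ and could be capped off.

(b) Every homology 3-sphere $\Sigma$ bounds a contractible topological
manifold $\Delta_\Sigma$, whose double is homeomorphic to $S^4$ \cite{F}. If
$\Sigma$ is surgery on a knot, it follows that $\C^2$ contains a domain of
holomorphy homeomorphic to $\Int\Delta_\Sigma$. This covers the Poincar\'e
sphere and $\Sigma(2,3,7)$, neither of which bounds a smooth homology ball, as
well as infinitely many hyperbolic examples. For arbitrary $\Sigma$, the Stein
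surface of Theorem~\ref{Main}(a) is constructed as an open subset of a compact
contractible manifold, so it also embeds topologically in $\C^2$. Thus every
homology 3-sphere group is the fundamental group at infinity of a contractible
domain of holomorphy in $\C^2$.
\end{examples}

Here is the plan of the proof. In Section~5 we replace $M$ by a compact
handlebody $H$ of the same homotopy type with indices $\le2$. Its boundary is
wrong, but only by a perfect subgroup of the fundamental group. In Section~4
we show how to remove such a subgroup by passing to an open subset of $H$.
Both steps depend on the handle slides of Section~3. Section~6 identifies the
resulting manifold, and Section~7 treats arbitrary fundamental groups after
stabilization and records what remains open.

\section{Handle slides seen from both sides}

Cobordisms between 3-manifolds with boundary will always be products along the
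side. By a {\em 2-handlebody on $A$} we mean a compact manifold $X$ obtained
from $A\times I$ (or from a 0-handle, if $A=\emptyset$) by attaching 1- and
2-handles to the top. Let $Y$ be the top of $X$, let $B\subset X$ be the part
below the 2-handles, and let $P$ be the top of $B$, so $\pi_1(P)=\pi_1(B)$.
The exterior $E$ of the attaching circles in $P$ is also the exterior of the
belt circles in $Y$. We take a base point in $E$.

We {\em base} a 2-handle $h$ by orienting its core, and choosing paths from
the base point to its attaching circle in $P$ and to its belt circle in $Y$
that become homotopic in $X$ when continued to the center of $h$. The core and
cocore then define classes
$$
[h]\in\Pi_-=\pi_2(X,B),\qquad [h]^*\in\Pi_+=\pi_2(X,Y).
$$
We recall the standard properties of these groups \cite{Wh}. The group
$\pi_1(Y)$ acts on $\Pi_+$, and the translates of the cocores generate. The
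boundary map $\partial:\Pi_+\to\pi_1(Y)$ has image
$\ker(\pi_1(Y)\to\pi_1(X))$. Conjugation by $z\in\Pi_+$ agrees with the action
of $\partial z$, so $\ker\partial$ is central. The abelianization of $\Pi_+$
is $H_2(X,Y;\Z[\pi_1(X)])$, by the relative Hurewicz theorem. The same holds
for $\Pi_-$, with $B$ in place of $Y$ and cores in place of cocores. Creating
a canceling pair of a 1- and a 2-handle leaves the old classes unchanged, and
the new cocore is trivial in $\Pi_+$.

A handle slide changes one core and one cocore, and the two changes are almost
independent. This observation comes from the proofs of the cork theorem and
Stong's splitting theorem (\cite{CFHS}, \cite{Sto}, and the exposition in
\cite{K}); see also Quinn \cite{Q}. We need it in the following form.

\begin{lem}\label{slide}
Let $h\ne h'$ be 2-handles, let $\ep=\pm1$, and suppose $\alpha\in\pi_1(B)$
and $\beta\in\pi_1(Y)$ have the same image in $\pi_1(X)$. Then $h$ can be slid
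over $h'$ with the effect
$$
[h]\mapsto[h]\,(\alpha\cdot[h'])^{\ep},\qquad
[h']^*\mapsto[h']^*\,(\beta^{-1}\cdot[h]^*)^{-\ep},
$$
all other core and cocore classes being unchanged.
\end{lem}

\begin{proof}
The maps from $\pi_1(E)$ to $\pi_1(P)$ and $\pi_1(Y)$ are onto. If $R_1$ and
$R_2$ are their kernels, then $\pi_1(X)=\pi_1(E)/R_1R_2$. Hence every pair
$(\alpha,\beta)$ as in the statement comes from a single
$\gamma\in\pi_1(E)$. For the same reason, the two paths basing a handle can be
taken to be a single path in $E$. Slide $h$ over $h'$ along a band in $E$ that
follows the basing paths and $\gamma$, twisted according to $\ep$. The core of
$h$ is band-summed with a parallel copy of the core of $h'$. Viewed upside
down, the same move sums the cocore of $h'$ with a copy of the cocore of $h$,
along the reversed arc and with the opposite sign. Neither change disturbs the
center of a handle or the path to it, so the handles remain based. Finally,
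the order of the factors in each product is immaterial: reversing it only
multiplies $\alpha$ or $\beta$ by an element that dies in $\pi_1(X)$.
\end{proof}

\begin{lem}\label{comm}
Let $h$ be a 2-handle of $X$.

{\rm (a)} Suppose the belt circles of the other 2-handles normally generate
$\ker(\pi_1(Y)\to\pi_1(X))$. Then by handle slides we can multiply $[h]^*$ by
any element of $[\Pi_+,\Pi_+]$, leaving all other core and cocore classes
unchanged.

{\rm (b)} Suppose the attaching circles of the other 2-handles normally
generate $\ker(\pi_1(B)\to\pi_1(X))$. Then we can likewise multiply $[h]$ by
any element of $[\Pi_-,\Pi_-]$.
\end{lem}

\begin{proof}
The two parts are symmetric, so we prove (a). Slide another handle $h'$ over
$h$ twice, with opposite signs, using the same $\alpha$ but different elements
of $\pi_1(Y)$. This restores $[h']$, and multiplies $[h]^*$ by
$$
(\beta_1\cdot[h']^*)^{\ep}\,(\beta_2\cdot[h']^*)^{-\ep},
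$$
where $\beta_1,\beta_2$ are any two elements with the same image in
$\pi_1(X)$. Let $D$ be the subgroup generated by such products. It is
invariant under $\pi_1(Y)$, hence normal. Let $\Pi'\supset D$ be generated by
the translates of all $[h']^*$ with $h'\ne h$. Since conjugation acts through
$\partial$, it fixes these generators modulo $D$, so
$[\Pi',\Pi']\subset D$. By hypothesis $\Pi_+=\Pi'\cdot\ker\partial$, and
$\ker\partial$ is central. Thus $[\Pi_+,\Pi_+]=[\Pi',\Pi']\subset D$.
\end{proof}

\section{Killing a perfect group at infinity}

The usual way to kill a perfect subgroup without changing homology is the plus
construction, which uses 2-handles and then 3-handles. We cannot afford the
3-handles. Instead, we temporarily remove some 2-handles whose belt circles
normally generate the subgroup. Before putting them back, we slide them over
new handles whose belt circles have the same property, and we withhold the new
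ones. Then we repeat. Much as in a Casson handle, each stage leaves a defect
that is repaired by the next, and no defect remains in the limit.

\begin{prop}\label{kill}
Let $H$ be a 2-handlebody on $A$ with top $Y'$. Let $N$ be the normal closure
of $n_1,\dots,n_r\in\pi_1(Y')$, and put $G=\pi_1(Y')/N$. Suppose that $N$ is
perfect and maps trivially to $\pi_1(H)$. Then there are compact neighborhoods
$H=X_0\supset X_1\supset X_2\supset\cdots$ of $Y'$ with the following
properties, where $W_i$ is the closure of $X_i-X_{i+1}$ and
$U=\bigcup_{i\ge0}W_i$.

{\rm (1)} For $i\ge1$, $X_i$ is a cobordism from a 3-manifold $Y_i$ to $Y'$,
obtained from a collar of $Y'$ by attaching 2-handles along circles
representing $n_1,\dots,n_r$. In particular, $\pi_1(X_i)=G$.

{\rm (2)} Each $W_i$ is a 2-handlebody on $Y_i$ with top $Y_{i+1}$, where
$Y_0=A$.

{\rm (3)} For $i\ge1$, the map
$H_2(X_{i+1},Y';\Z G)\to H_2(X_i,Y';\Z G)$ is zero.

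{\rm (4)} For $i\ge0$, the inclusion $U\cap X_i\to X_i$ is a homotopy
equivalence.
\end{prop}

\begin{proof}
Suppose $X_i$ has been constructed. It is a 2-handlebody on $Y_i$ with top
$Y'$, and $N$ dies in it. Thus $N\subset\partial\Pi_+$, where
$\Pi_+=\pi_2(X_i,Y')$. Since $N=[N,N]$, each $n_a$ is the boundary of some
$z_a\in[\Pi_+,\Pi_+]$. Create $r$ canceling pairs, with 2-handles
$h_1,\dots,h_r$. Their cocore classes are trivial, and the old belt circles
still normally generate $\partial\Pi_+$. By Lemma~\ref{comm}(a), we can
arrange $[h_a]^*=z_a$ for all $a$ without changing any core class.

Now let $W_i$ be the subhandlebody obtained by omitting $h_1,\dots,h_r$. Call
its top $Y_{i+1}$, and let $X_{i+1}$ be the rest of $X_i$, consisting of a
collar of $Y_{i+1}$ and the omitted handles. Then (2) is clear, and (1)
follows by turning $X_{i+1}$ upside down. The cocores of the $h_a$ generate
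$H_2(X_{i+1},Y';\Z G)$, and the $z_a$ vanish in the abelianization of $\Pi_+$,
so (3) holds.

For (4), note that for $j\ge1$ the manifold $X_j$ deformation retracts to the
union of $Y_j$ with the cores of its old 2-handles. The slides did not change
the classes of these cores, and afterward the old handles lie in $W_j$. So
there is a homotopy of $X_j$, fixed on $Y_j$, from the identity to a map into
$W_j$. For $j>i$, extend this by the identity to a homotopy of $X_i$. It ends
at a map $\rho_j:X_i\to U\cap X_i$ fixing $W_i\cup\dots\cup W_{j-1}$. Thus the
inclusion in (4) is onto on homotopy groups. It is also injective, since a
sphere in $U\cap X_i$ is fixed by $\rho_j$ for large $j$, and $\rho_j$ carries
any nullhomotopy of it into $U\cap X_i$.
\end{proof}

By (2), the interior of $U$ is the interior of an infinite handlebody with all
indices $\le2$. (If $A\ne\emptyset$ has nonempty boundary, as it will for us,
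then $A\times I$ is itself such a handlebody.) So Theorem~\ref{Gompf} makes
$\Int U$ homeomorphic to a Stein surface.

The simplest case of interest is the $E_8$-plumbing $H$, with $N$ the entire
fundamental group of the Poincar\'e sphere. Then (1) and (4) show that $U$ is
simply connected and simply connected at infinity, with intersection form
$E_8$.

\section{Compact models}

We now produce the input for Proposition~\ref{kill}. Fix $M$, $A$ and $Y$ as
in Section~2, and write $\pi=\pi_1(M)$ and $G=\pi_1(Y)$. Let
$M_k=M\,\#\,k(S^2\times S^2)$. Denote the standard classes of the new summands
by $e_1,\dots,e_{2k}\in\pi_2(M_k)$, and let $f:M_k\to M$ be the map collapsing
these summands. The first step is standard.

\begin{lem}\label{stable}
Suppose $G\to\pi$ is onto and the Kirby--Siebenmann invariant $\ks(M)$
vanishes. Then for all large $k$, $M_k$ is homeomorphic to a 2-handlebody on
$A$ with top $Y$.
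\end{lem}

\begin{proof}
Some $M_k$ is smoothable \cite[Section 8.6]{FQ}. Build it from $Y\times I$
with no 0-handles, and with one 4-handle or none according to whether $A$ is
empty. Since $G\to\pi$ is onto, we can slide the feet of the 1-handles so that
they form boundary summands $S^1\times B^3$ whose core circles are
nullhomotopic in $M_k$. Surgery on such a circle, suitably framed, increases
$k$ by one and replaces the 1-handle by a 2-handle. When no 1-handles remain,
turn the decomposition over.
\end{proof}

Of course we must get rid of the new summands again. We cannot surger them
smoothly, but we can push them out of a subhandlebody, in such a way that they
look standard over $\Z G$ and not merely over $\Z\pi$. We write $\lambda$ for
equivariant intersection numbers of spheres, and $\mu$ for self-intersection
numbers, taken in the group ring modulo $\Z\cdot1$ and the relations
$g=g^{-1}$.

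\begin{prop}\label{model}
Suppose $M$ is 2-dimensional rel $A$. Then for some $k$ we can write
$M_k=H\cup T$, where $H$ is a 2-handlebody on $A$ with top $Y'$, and $T$ is a
topological cobordism from $Y'$ to $Y$, so that:

{\rm (1)} $f|H:H\to M$ is a homotopy equivalence;

{\rm (2)} $T$ is homotopy equivalent rel $Y$ to the wedge of $Y$ with spheres
$s_1,\dots,s_{2k}$, and $s_i$ represents $e_i$ in $\pi_2(M_k)$;

{\rm (3)} in $T$, with coefficients in $\Z G$, the matrix $\lambda(s_i,s_j)$
is the standard hyperbolic one, and $\mu(s_i)=0$.
\end{prop}

\begin{proof}
Assume first that $\ks(M)=0$, and start with a handle decomposition from
Lemma~\ref{stable}. We may increase $k$ at any time, adding two 2-handles
whose cores represent the two new classes $e_i$.

\smallskip
{\em Step 1: the cores.} Let $K\to M$ be the given simple homotopy
equivalence. We may assume $K$ has no vertices outside $A$ (or just one if
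$A=\emptyset$). Since $M_k$ is the boundary sum of $M$ with a punctured
$\#k(S^2\times S^2)$, the classes $e_i$ extend this to a simple homotopy
equivalence
$$
K\vee S^2\vee\dots\vee S^2\longrightarrow M_k\quad\text{rel }A.
$$
Enlarge $K$ by elementary expansions and the handlebody by canceling pairs, so
that each acquires the generators of $\pi$ supplied by the other. We can then
assume that the map identifies the 1-cells with the cores of the 1-handles. It
therefore induces an isomorphism of 2-chains over $\Z\pi$ with zero Whitehead
torsion. After $k$ is increased, the matrix of this isomorphism is a product
of elementary matrices and diagonal matrices with entries in $\pm\pi$. By
sliding and rebasing handles, we make it the identity. Now each 2-cell has a
corresponding 2-handle, and their classes in $\Pi_-$ agree modulo commutators.

We claim that they can be made to agree exactly. Increase $k$ to provide a
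spare 2-handle for each existing one, and slide each spare once over its
partner. The attaching circles of the spares now normally generate
$\partial\Pi_-$, so Lemma~\ref{comm}(b) corrects all of the old cores. Slide
each spare back over its partner. Its class is then correct modulo
commutators, and Lemma~\ref{comm}(b) corrects it as well, since the relators
of $K$ normally generate $\partial\Pi_-$.

Let $H$ be the subhandlebody corresponding to $K$, and let
$m_1,\dots,m_{2k}$ be the remaining handles. Their attaching circles are
nullhomotopic in $B$, and (1) holds. The remaining steps preserve all core
classes, and change $K$ only by elementary expansions, so these statements
will stay true. We let $T$ be the union of a collar of $Y$ with the handles
$m_i$, viewed upside down.

\smallskip
{\em Step 2: the cocores.} The class of the cocore of $m_i$ in
$H_2(M_k,Y;\Z\pi)$ is Poincar\'e dual to the class in $H^2(M_k,A;\Z\pi)$ that
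vanishes on $K$, takes the value 1 on the sphere corresponding to $m_i$, and
vanishes on the other spheres. The standard sphere transverse to that one has
the same dual. After renumbering the $m_i$, we conclude that $[m_i]^*$ agrees
with the image of $e_i$ in $\Pi_+$, modulo commutators. To remove the
discrepancy, add a canceling pair to $H$, with 2-handle $h_0$, and slide $m_i$
over $h_0$. Then $[h_0]^*$ equals $[m_i]^*$ or its inverse, so the hypothesis
of Lemma~\ref{comm}(a) holds for $m_i$. Correct $[m_i]^*$, and then slide
$m_i$ back over $h_0$ to restore its core class. Do this for each $i$.

The belt circle $\ell_i\subset Y$ of $m_i$ now has a nullhomotopy in $Y$ that
caps off the cocore to a sphere $s_i$ representing $e_i$. This gives (2).

\smallskip
{\em Step 3: the intersection numbers.} The cocores are disjoint and embedded,
so $\lambda(s_i,s_j)$ (for $i\ne j$) and $\mu(s_i)$ count the crossings that
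occur as the link $\bigcup\ell_i$ is contracted in $Y$. These numbers become
standard in $\Z\pi$, because the $e_i$ are standard. Thus the errors are
represented by elements of the ideal $J=\ker(\Z G\to\Z\pi)$. Since the
$\ell_i$ are nullhomotopic, $\ker(G\to\pi)$ is normally generated by the belt
circles $d$ of the 2-handles of $H$. Hence $J$ is additively generated by the
elements $u(1-d)v$ with $u,v\in G$.

Let $h$ be the handle with belt circle $d$. Slide $h$ over $m_i$, and then
perform the inverse slide, but first push the band of the second slide once
through $\ell_j$. (We allow $j=i$.) This alters the core of the band by a
meridian of $\ell_j$. That loop is trivial in $\pi_1(Y)$. It is also trivial
in $\pi_1(B)$, being parallel to the attaching circle of $m_j$. So no core or
cocore class changes, and neither does the class of $s_i$ in $\pi_2(M_k)$.

In $Y$, however, the second slide is a band sum of $\ell_i$ with a parallel
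copy of $d$. The new link therefore differs from the old one, up to isotopy,
by two crossing changes between $\ell_i$ and $\ell_j$, one for each edge of
the band. These have opposite signs, and between them $\ell_i$ runs once
around $d$. So $\lambda(s_i,s_j)$, or $\mu(s_i)$ if $j=i$, changes by
$\pm u(1-d)v$. We can choose $u$ freely by routing the first band, $v$ by
routing the second band to $\ell_j$, and the sign by the direction of the
crossing. Finitely many such moves remove all the errors. Once $\mu(s_i)=0$,
the number $\lambda(s_i,s_i)$ is an integer, so it equals its image $0$ in
$\Z\pi$. This proves (3).

\smallskip
{\em Step 4: the case $\ks(M)\ne0$.} Let $\Delta$ be the contractible manifold
bounded by the Poincar\'e sphere $\Sigma$, so $\ks(\Delta)\ne0$. Form the
boundary sum $M^+=M\natural\Delta$ along $Y$. This is 2-dimensional rel $A$,
and $\ks(M^+)=0$ by additivity \cite[Section 10.2]{FQ}. Apply Steps 1--3 to
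$M^+$, and then enlarge $T$ by attaching the cobordism
$(Y\times I)\natural(-\Delta)$ from $Y\#\Sigma$ to $Y$. This cobordism
deformation retracts to $Y$, and its union with $M^+$ is
$M\#(\Delta\cup-\Delta)$, which is homeomorphic to $M$. Properties (1)--(3)
follow.
\end{proof}

\section{Proof of Main Theorem~\ref{Main}}

Part (b) uses three results of Freedman and Quinn, which hold when all the
fundamental groups mentioned are virtually polycyclic.
\begin{itemize}
\item {\em Sphere embedding} (\cite[Chapter 5]{FQ}, \cite[Chapter 20]{DET}).
If spheres $a_i,b_i$ in a 4-manifold have the standard hyperbolic intersection
matrix and $\mu=0$, then the $a_i$ are homotopic to disjoint, locally flat
embeddings with trivial normal bundles and geometrically dual spheres.
\item {\em The $s$-cobordism theorem} \cite[Section 7.1]{FQ}. A compact
5-dimensional $s$-cobordism rel boundary is a topological product.
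\item {\em The proper $s$-cobordism theorem} \cite[Section 7.3]{FQ}. The same
holds for a one-ended proper $s$-cobordism whose fundamental group at infinity
is stable. Here a proper $s$-cobordism is a proper $h$-cobordism whose
infinite torsion \cite{Si} vanishes.
\end{itemize}
In part (b), $G$ is virtually polycyclic, and hence so is its quotient $\pi$.

Take $M_k=H\cup T$ from Proposition~\ref{model}, and let $\varphi:T\to Y$ be
the retraction collapsing the spheres $s_i$. We claim that $\varphi|Y'$ is an
isomorphism on homology with $\Z G$ coefficients. By duality, $H_*(T,Y';\Z G)$
is concentrated in degree 2, where it is dual to the free module on the $s_i$.
That module is $\ker\varphi_*$, and since its intersection form is
nonsingular, it maps isomorphically onto $H_2(T,Y';\Z G)$. The claim follows
from the exact sequence of $(T,Y')$.

In degrees 0 and 1, the claim says that $\pi_1(Y')\to G$ is onto with perfect
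kernel $N$. Since $G$ is finitely presented, $N$ is the normal closure of a
finite set. It dies in $T$, hence in $\pi_1(M_k)=\pi_1(H)$. Thus
Proposition~\ref{kill} provides $X_i$, $W_i$, $Y_i$ and $U$, with $\Int U$
homeomorphic to a Stein surface. It remains to compare $U$ with $M$.

We first replace $T$ by a space $C$, containing $Y'$ and $Y$, that deformation
retracts to $Y$ and satisfies $H_*(C,Y';\Z G)=0$. In case (a), let $C$ be the
mapping cylinder of $\varphi|Y'$. In case (b), use sphere embedding in $T$ to
represent one sphere from each hyperbolic pair, and let $C$ be the result of
surgery on these. The dual spheres ensure that $\pi_1(C)=G$. The surgery kills
$H_*(T,Y;\Z G)$, so $Y\to C$ is a homotopy equivalence, and
$H_*(C,Y';\Z G)=0$ by duality.

In either case, put $Z_i=X_i\cup_{Y'}C$ for $i\ge0$. Since $N$ dies in $X_i$,
van Kampen's theorem and excision show that each inclusion $X_i\to Z_i$ is a
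homotopy equivalence. We can identify $Z_0=H\cup C$ as follows.

In case (a), $f$ sends each $s_i$ to a nullhomotopic sphere, so $f|T$ is
homotopic rel $Y$ to $\varphi$. Thus $f|H$ extends to a map $Z_0\to M$ that is
the identity on $Y$. By Proposition~\ref{model}(1), this is a homotopy
equivalence, and hence one rel $Y$.

In case (b), $Z_0$ is homeomorphic to $M$ rel boundary. Indeed, attach $k$
trivial 5-dimensional 2-handles to $M\times I$ to reach $M_k$, and then attach
3-handles along the surgered spheres to reach $Z_0$. We can take the belt
spheres of the 2-handles to be the other members of the hyperbolic pairs.
Since $s_i$ represents $e_i$, the intersection matrix of attaching spheres
with belt spheres is the identity over $\Z\pi$. So we have built an
$s$-cobordism, and it is a product.

Now form the telescope
$$
V=\bigcup_{i\ge0}Z_i\times[i,i+1]\ \subset\ Z_0\times[0,\infty),
$$
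in the manner of Chapman and Siebenmann \cite{CS}. It contains the disjoint
closed subsets
\begin{align*}
\widehat M&=(Z_0\times\{0\})\cup(Y\times[0,\infty)),\\
\widehat U&=\bigcup_{i\ge0}\big(W_i\times\{i+1\}\big)\cup
\big(Y_{i+1}\times[i+1,i+2]\big).
\end{align*}
The second is $U$ with a collar inserted at each $Y_{i+1}$, so it is
homeomorphic to $U$. The first is properly homotopy equivalent to $\Int M$ in
case (a), and homeomorphic to $M-Y$ in case (b). We show that both inclusions
into $V$ are proper homotopy equivalences.

For $\widehat U$, consider the part of $V$ above level $i+\frac12$. It
deformation retracts to $Z_i$, and it meets $\widehat U$ in a copy of
$U\cap X_i$. By Proposition~\ref{kill}(4), the composite
$U\cap X_i\to X_i\to Z_i$ is a homotopy equivalence for each $i\ge0$. Thus
$\widehat U\to V$ is a homotopy equivalence that restricts to homotopy
equivalences on a cofinal sequence of connected neighborhoods of infinity.
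Such a map is a proper homotopy equivalence, by the proper Whitehead theorem
\cite{Br}, \cite{FTW}. We also see that $V$ has one end, with stable
fundamental group $G$.

For $\widehat M$, let $i\ge1$. Up to homotopy rel $Y$, the space $Z_{i+1}$ is
obtained from $Y$ by attaching 2-cells. Since $Y\to Z_i$ is an isomorphism on
$\pi_1$, we have
$$
\pi_2(Z_i,Y)\cong H_2(Z_i,Y;\Z G)\cong H_2(X_i,Y';\Z G).
$$
By Proposition~\ref{kill}(3), the 2-cells of $Z_{i+1}$ vanish in this group.
So the inclusion $Z_{i+1}\to Z_i$ is homotopic rel $Y$ to a map into $Y$.
Replace the bonding maps of the telescope by these maps. Homotopic maps have
mapping cylinders that are simple homotopy equivalent rel their ends, so this
preserves the infinite simple homotopy type of $V$ rel $\widehat M$. (As
usual, compact manifolds are replaced here by finite complexes of the same
simple homotopy type.) In the new telescope, nothing is attached to the top of
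$Z_i\times[i,i+1]$ for $i\ge1$, except along $Y$. These cylinders can
therefore all be collapsed downward at once, leaving
$(Z_0\times[0,1])\cup(Y\times[0,\infty))$, which collapses to $\widehat M$.
Thus $\widehat M\to V$ is an infinite simple homotopy equivalence.

This proves (a). In case (b), $V$ is a 5-manifold. Its boundary consists of
$\widehat M$, $\widehat U$ and, if $A\ne\emptyset$, a product cobordism
between their boundaries. We have shown that $V$ is a proper $s$-cobordism, so
it is a product. Hence $M-Y$ is homeomorphic to $U$ rel $A$, and $\Int M$ is
homeomorphic to a Stein surface. The last sentence of (b) now follows from
Theorem~\ref{Gompf}.\qed

\section{Loose ends}

If we allow connected sums with $S^2\times S^2$, then Question~\ref{Q} has a
complete answer, for all boundaries and all fundamental groups.

\begin{thm}\label{stab}
Let $M$ be a compact topological 4-manifold. The interior of
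$M\,\#\,k(S^2\times S^2)$ is homeomorphic to a Stein surface for large $k$ if
and only if $M$ satisfies {\rm(\ref{onto})}.
\end{thm}

\begin{proof}
Condition (\ref{onto}) is necessary and is unaffected by the sums. If it holds
and $\ks(M)=0$, apply Lemma~\ref{stable}. Otherwise, let $X$ be the
$E_8$-manifold. For large $k$, that lemma makes $M_k\#X$ a 2-handlebody $H_0$.
Since $X\#-X$ is homeomorphic to $\#8(S^2\times S^2)$, the manifold $M_{k+8}$
is the boundary sum of $H_0$ with the complement $X^\circ$ of an open ball in
$-X$. Split $\partial X^\circ$ into hemispheres $A$ and $Y$. Section~6 builds
$X^\circ-Y$ from $A\times I$ with infinitely many 1- and 2-handles. Glue this
to $H_0$ along $A$, and apply Theorem~\ref{Gompf} to the interior.
\end{proof}

Without stabilization, two gaps remain. The first is algebraic. The
Andreotti--Frankel theorem only shows that $M$ is homotopy equivalent to a
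possibly infinite 2-complex, whereas we assumed a simple homotopy equivalence
with a finite one. These conditions coincide for free groups, as we saw in
Section~2. In general, comparing them is a version of Wall's problem on
complexes of cohomological dimension 2 \cite{Wa}.

The second gap is the difference between parts (a) and (b) of
Theorem~\ref{Main}. We have not shown that $\Int\Delta_\Sigma$ is homeomorphic
to a Stein surface for every homology sphere $\Sigma$. The manifold $U$ is
constructed without any condition on the groups, which enter only when we
identify it in Section~6. However, a 3-manifold group that is not virtually
polycyclic contains a free group of rank 2, and a recent preprint \cite{O}
asserts that disk embedding fails for all such groups. So the general case
should not be expected from a stronger $s$-cobordism theorem. One would
instead have to exploit the large amount of freedom in choosing the slides of
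Proposition~\ref{kill}, or else find an obstruction to Stein structures that
proper homotopy theory cannot detect.

\end{document}
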